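\documentclass{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\newcommand\ZZ{\mathbb{Z}}
\newcommand\lev{\operatorname{lev}}

\begin{document}

\title{On groups whose growth is virtually rational}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20F65, 20F06, 20F69}
\keywords{Growth series; rational growth; commensurability; small cancellation.}

\begin{abstract}
Having a rational growth series for some finite generating set is not an invariant of commensurability. We construct a finitely generated torsion-free group whose growth series is transcendental for every finite generating set, although a subgroup of index two has rational growth. The construction prescribes growth series exactly. It also shows that every finitely generated group is a free factor of a group with rational growth, and that the exponential growth rates of groups fill an interval.
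\end{abstract}

\maketitle

\section{Introduction}

The growth series of a group with respect to a finite generating set is the generating function for the sizes of the spheres in the Cayley graph. A group has \emph{rational growth} if this series is a rational function for at least one finite generating set. Most properties studied in geometric group theory are shared by commensurable groups. The purpose of this article is to show that rational growth is not one of them.

The growth series is rational for all generating sets in hyperbolic groups \cite{Cannon,Epstein}, in virtually abelian groups \cite{Benson}, and in the Heisenberg group \cite{DS}. Stoll \cite{Stoll} found that in the higher Heisenberg groups it is rational for some generating sets and transcendental for others. There is therefore no evident way to carry rationality from a subgroup of finite index to the whole group. This difficulty arises in practice: Putman's theorem on Sol manifolds \cite{Putman} gives rational growth only for a subgroup of finite index. A counterexample has to defeat all generating sets at once, and the classical ways of doing so (intermediate growth, or a recursive presentation with unsolvable word problem) apply equally to all commensurable groups. To our knowledge, no counterexample has been found before.

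Our starting point is the ``highways beat byways'' argument of Bridson, Burillo, Elder and \v Suni\'c \cite{BBES}. They add one long generator, a highway, to a virtually abelian group, and exploit the fact that each of its conjugates can then be used for a bounded toll. The same device appears in Cannon's example (see \cite{NS,Elder}) and in Bodart's work on virtually nilpotent groups \cite{Bodart}. We turn it into an obstruction. In a subgroup $H$ of index two in $G$, we choose generators for which certain words are far cheaper than their conjugates by an element of $G\smallsetminus H$. No generating set of $G$ can imitate this. A relator that alternates between a highway and its conjugate is thus detected early by the growth series of $G$, and late by that of $H$, where we can cancel its effect.

The cancellation must be exact. Erschler \cite{Erschler} used small cancellation to produce a continuum of growth rates, answering a question of Grigorchuk and de la Harpe \cite{GH}; here we need to control every coefficient of the series. In Section~\ref{sec:defn} we fix notation and recall a form of the cluster method \cite{GJ,Anick}. In Section~\ref{sec:sc} we apply it to small cancellation groups. In Section~\ref{sec:tune} we show how to choose relators so as to follow a given series. In Section~\ref{sec:main} we prove the following.

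\begin{theorem}[Main Theorem]\label{t:main}
Let $\mathcal C$ be a countable set of power series. There is a finitely generated torsion-free group $G$, with a subgroup $H$ of index two, such that:
\begin{enumerate}
\item for some finite generating set, the growth series of $H$ is the reciprocal of a polynomial;
\item for no finite generating set does the growth series of $G$ belong to $\mathcal C$.
\end{enumerate}
If $\mathcal C$ is the set of rational series in $\ZZ[[t]]$, then $G$ can be chosen to have solvable word problem.
\end{theorem}

One can take $\mathcal C$ to be the set of algebraic series in $\ZZ[[t]]$, or even the set of all computable ones. In particular, rational growth is invariant neither under commensurability nor under quasi-isometry. Our presentations are infinite, and we do not know of a finitely presented example. Nor do we decide whether rational growth passes down to subgroups of finite index.

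In Section~\ref{sec:real} we use the same method to prove a realization theorem.

\begin{theorem}\label{t:real}
For every $\eta\ge1$ there are an integer $N$ and a polynomial $p\in\ZZ[t]$ with the following property. If $(h_n)_{n\ge N}$ is any sequence of even integers with $|h_n|\le\eta^n$, then
\[
\Big(p(t)+\sum_{n\ge N}h_nt^n\Big)^{-1}
\]
is the growth series of a torsion-free group with respect to a finite generating set.
\end{theorem}

\section{Definitions and elementary properties}\label{sec:defn}

Let $G$ be generated by a finite set $T$. Words are written in the letters $T^{\pm1}$. We write $|w|$ for the number of letters in a word and $|g|_T$ for the word length of an element.

\begin{definition}
The \emph{growth series} is $f_{G,T}(t)=\sum_{g\in G}t^{|g|_T}$. When $T$ is understood, we write $f_G$ and define integers $b_n(G)$ by
\[
1/f_G(t)=\sum_{n\ge0}b_n(G)t^n.
\]
\end{definition}

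Direct and free products carry the union of the generating sets of their factors. We use the standard formulae
\begin{equation}\label{e:products}
f_{A\times B}=f_Af_B,\qquad b_n(A*B)=b_n(A)+b_n(B)\quad(n\ge1).
\end{equation}
If $G$ is torsion-free, inversion pairs off the elements of each sphere of positive radius. Hence $b_n(G)$ is even for $n\ge1$.

The following example shows the asymmetry that we shall exploit.

\begin{example}
Let $G=\ZZ^2\rtimes\langle s\rangle$, where the involution $s$ exchanges the basis elements $x$ and $y$. For the generating set $\{x,x^{M},y\}$ of $\ZZ^2$, high powers of $x$ are about $M$ times cheaper than those of $y$. For any generating set $S$ of $G$, however, the lengths of $x^n$ and $y^n=sx^ns^{-1}$ differ by at most $2|s|_S$.
\end{example}

Order $T^{\pm1}$. A word is \emph{normal} if it is the shortlex least representative of its value in $G$. Subwords of normal words are normal. A word is \emph{forbidden} if it is not normal but all its proper subwords are. A word $w$ is a \emph{cluster} if every two adjacent letters of $w$ lie in a common forbidden subword. The next lemma is a known consequence of the theory of Anick chains \cite{Anick}; we include a direct proof.

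\begin{lemma}\label{l:cluster}
For $n\ge2$, there are at least $|b_n(G)|$ clusters of length $n$.
\end{lemma}

\begin{proof}
Let $\mu(w)$ be the sum of $(-1)^j$ over all factorizations of $w$ into $j$ non-empty normal words. Expanding $1/f_G=\sum_j(1-f_G)^j$ gives $b_n(G)=\sum_{|w|=n}\mu(w)$.

Suppose two adjacent letters of $w$ lie in no common forbidden subword. Inserting or deleting a cut between them is a sign-reversing involution on factorizations, so $\mu(w)=0$.

It remains to see that $|\mu(w)|\le1$. Let $w_i$ be the prefix of length $i$, and put $\sigma_m=\sum_{i=0}^m\mu(w_i)$, so that $\sigma_{-1}=0$ and $\sigma_0=1$. For $m\ge1$, let $m-j$ be the length of the longest normal suffix of $w_m$. Sorting factorizations by their last factor gives $\sum_{i=j}^m\mu(w_i)=0$, that is, $\sigma_m=\sigma_{j-1}$. By induction every $\sigma_m$ is $0$ or $1$, and $\mu(w)=\sigma_n-\sigma_{n-1}$.
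\end{proof}

\section{Growth series of small cancellation groups}\label{sec:sc}

Fix $\lambda=1/100$. Given a set $R$ of cyclically reduced words, let $R^*$ be the set of cyclic permutations of these words and their inverses. A \emph{piece} is a common prefix of two distinct elements of $R^*$. We call $R$ \emph{admissible} if:
\begin{itemize}
\item its elements have length greater than $100$ and are not proper powers;
\item none is a cyclic permutation of another or of the inverse of another;
\item every piece that is a prefix of $r\in R^*$ has length less than $\lambda|r|$.
\end{itemize}
Each $r\in R$ then contributes exactly $2|r|$ words to $R^*$. The \emph{level} of $r$ is $\lev(r)=\lceil|r|/2\rceil$, and $R^*_n$ is the set of words of level $n$ in $R^*$.

Throughout this section $G=\langle T\mid R\rangle$ with $R$ admissible. We use the following classical facts (see \cite[Chapter V]{LS} and \cite{Strebel}). The group $G$ is torsion-free, and it is hyperbolic if $R$ is finite. Every non-empty reduced word that is trivial in $G$ contains more than half of an element of $R^*$ (Greendlinger's lemma).

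We also use \cite[Theorem 9.4]{MW}. A \emph{shell} of a van Kampen diagram is a face whose boundary consists of one arc of the boundary of the diagram and at most three pieces. A \emph{ladder} is a row of faces in which consecutive faces share an arc and no others meet. The theorem implies that a reduced diagram over $R$ that is a topological disc is a single face, is a ladder, or has at least three shells. The following is a variant of Strebel's description of geodesic bigons \cite{Strebel}.

\begin{lemma}[Ladders]\label{l:ladder}
Let $w$ be a forbidden word not of the form $xx^{-1}$, and let $\hat w$ be its normal form. There are factorizations $w=u_1\cdots u_k$ and $\hat w=v_1\cdots v_k$, and words $z_0,\dots,z_k$, such that
\[
r_i=u_iz_iv_i^{-1}z_{i-1}^{-1}\in R^*\qquad(1\le i\le k).
\]
The words $z_0,z_k$ are empty, and $0<|z_i|<\lambda\min(|r_i|,|r_{i+1}|)$ for $0<i<k$. Moreover:
\begin{enumerate}
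\item $|u_i|\ge\lev(r_i)-|z_{i-1}|-|z_i|>|r_i|/4$;
\item $\lev(r_i)\le|w|$, with strict inequality if $k\ge2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The word $w$ is reduced and its proper subwords are geodesic. It does not label a closed path, since otherwise $|w|\le2$, contrary to Greendlinger's lemma. If an interior vertex of the path $w$ lay on $\hat w$, uniqueness of normal forms on either side of it would give $w=\hat w$. So $w\hat w^{-1}$ labels a simple loop, and a reduced diagram for it is a disc.

The outer arc of a shell labelled $r$ has length greater than $(1-3\lambda)|r|$, so it has a proper subword that is not geodesic. It must therefore contain an endpoint of $w$ in its interior. Hence there are at most two shells. The diagram is a single face, or a ladder with one endpoint of $w$ in each end face. This gives the factorizations, the $z_i$ being the labels of the rungs.

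Since $v_i$ is geodesic, $|v_i|\le|r_i|/2$, and (1) follows. For (2), fix $i$ and charge each rung to the adjacent face further from the $i$th face. This gives
\[
2|w|\ge|w|+|\hat w|=\sum_j|r_j|-2\sum_j|z_j|\ge|r_i|+(1-2\lambda)\sum_{j\ne i}|r_j|.\qedhere
\]
\end{proof}

In particular, a reduced word is normal if it does not contain more than a quarter of any element of $R^*$.

\begin{lemma}[The first effect of a relator]\label{l:first}
Let $G_n$ be the group defined by the relators in $R$ of level at most $n$. The map $G_n\to G$ is injective on the ball of radius $n$. If $R$ has $\alpha$ relators of length $2n-1$ and $\beta$ of length $2n$, then
\[
b_n(G)=b_n(G_n)=b_n(G_{n-1})+2(2n-1)\alpha+2n\beta .
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{l:ladder}(2), $G$ and $G_n$ have the same normal words of length at most $n$. By the same lemma, suppose a word $w$ of length at most $n$ is normal in $G_{n-1}$ but not in $G$. Then $|w|=n$, and $wv^{-1}\in R_n^*$ for some word $v$ preceding $w$ in the shortlex order. Conversely, every such $w$ is normal in $G_{n-1}$, since it shares only pieces with relators of lower level.

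Distinct elements of $R_n^*$ have distinct prefixes of length $n$. A relator of length $2n-1$ therefore yields $2(2n-1)$ such words $w$. A relator of length $2n$ yields $2n$, one for each pair $\{wv^{-1},vw^{-1}\}$. So the smaller spheres are unchanged, and the sphere of radius $n$ loses $2(2n-1)\alpha+2n\beta$ elements. The coefficient $b_n$ increases by the same amount.
\end{proof}

Next we bound the later effects of the relators. Fix an integer $\theta\ge1000$ and put
\[
\omega_n=\theta^n/n^2 .
\]

\begin{proposition}\label{p:estimate}
Given $T$, $\theta$ and $C\ge1$, the following holds for all sufficiently large $N$ and all $n\ge N$. Suppose that every relator in $R$ has level in $[N,n-1]$ and that, for every $m$:
\begin{enumerate}
\item[(i)] $|R_m^*|\le20\omega_m$;
\item[(ii)] if $|v|\le2\lambda m$, then at most $C\omega_m\theta^{-3|v|}$ elements of $R_m^*$ begin with $v$.
\end{enumerate}
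Then $|b_n(G)|\le\omega_n$.
\end{proposition}

\begin{proof}
By Lemma~\ref{l:cluster} it is enough to count the clusters $w$ of length $n$.

\emph{Decomposing a cluster.} Choose a ladder for each occurrence in $w$ of a reduced forbidden word. Extend each segment $u_i$ of each ladder in both directions, for as long as $w$ continues to follow the cyclic word $r_i$. Call the resulting intervals of $w$ \emph{arcs}. An arc is longer than a quarter of its relator, and distinct arcs overlap in at most a piece. So the arcs can be listed from left to right as $A_1,\dots,A_k$, and only consecutive arcs can overlap or abut. Let $\rho_i\in R^*$ be the relator of $A_i$, read from the start of $A_i$, and let $n_i=\lev(\rho_i)$.

A letter that lies in no arc is the inverse of each of its neighbours, because $w$ is a cluster. Thus there are at most $2|T|$ clusters with $k=0$. If $k\ge1$, the letters outside the arcs are determined by the arcs and by the lengths $d_0,\dots,d_k\ge0$ of the gaps before, between and after them.

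Consider a rung $z_j$ in one of the ladders. The words $u_jz_j$ and $z_j^{-1}u_{j+1}$ are reduced. So the arc containing $u_j$ ends exactly where the rung meets $w$, and the next arc begins there. For $0<i<k$, define $p_i$ as follows. If $A_i$ and $A_{i+1}$ overlap, it is the length of the overlap. If they abut, it is the greatest length of a rung at their common endpoint, or $0$ if there is none. Otherwise it is $0$. Put $p_0=p_k=0$.

By Lemma~\ref{l:ladder}(1), the number of letters of $A_i$ outside $A_{i-1}$ is $n_i-p_{i-1}-p_i+e_i$ for some $e_i\ge0$. (If $A_{i-1}$ overlaps $A_i$, there is no rung at the start of $A_i$.) Therefore
\begin{equation}\label{e:length}
n=\sum n_i-2\sum p_i+\sum e_i+\sum d_i .
\end{equation}

Fix the numbers $n_i,p_i,e_i,d_i$, and specify which consecutive arcs overlap. Then $w$ is determined by $\rho_1,\dots,\rho_k$. Moreover, $\rho_i$ determines the first $p_i$ letters of $\rho_{i+1}$ in the case of an overlap, and the last $p_i$ letters in the case of a rung. We have $p_i\le2\lambda n_{i+1}$, and $R^*$ is closed under inversion. So by (ii) there are at most $C\omega_{n_{i+1}}\theta^{-3p_i}$ choices for $\rho_{i+1}$.

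\emph{Clusters with one arc.} Put $j=n-n_1\ge1$. There are at most $(j+1)^2$ solutions of $e_1+d_0+d_1=j$, and $\omega_{n-j}\le(j+1)^2\theta^{-j}\omega_n$. By (i), the number of these clusters is at most
\[
20\,\omega_n\sum_{j\ge1}(j+1)^4\theta^{-j}\le\omega_n/3 .
\]

\emph{Clusters with $k\ge2$ arcs.} By \eqref{e:length}, their number is at most
\[
(2C)^k\theta^n\sum\ \prod_i n_i^{-2}\ \prod_i\theta^{-p_i}\ \prod_i\theta^{-e_i}\ \prod_i\theta^{-d_i},
\]
where the sum runs over the solutions of \eqref{e:length} with all $n_i\ge N$. In each solution, one of the $3k+1$ numbers $n_i,e_i,d_i$ is at least $n/(4k)$. That number is determined by the other variables, and its factor is at most $(4k/n)^2$, since $\theta^{-x}\le x^{-2}$.

Now sum freely over the other variables. At least $k-1$ of them are among the $n_i$, and each of these contributes at most $1/(N-1)$. At most $3k$ are among the $p_i,e_i,d_i$, and each of these contributes at most $2$. The total over all $k\ge2$ is therefore at most
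\[
\omega_n\sum_{k\ge2}(4k)^3(16C)^k(N-1)^{1-k}.
\]
For large $N$, both this and $2|T|$ are at most $\omega_n/3$.
\end{proof}

\section{Choosing relators to follow a given series}\label{sec:tune}

We first construct a large admissible family from which to draw relators. Put $q=\theta^{1000}$ and
\[
X=\{0,\dots,999\}\times\ZZ/2000\ZZ\times\{1,\dots,q\}.
\]
For a large integer $L$, let $n=\lceil L/2\rceil$ and let $\kappa$ be least such that $q^\kappa\ge10\omega_n/n$. Then $1\le\kappa\le L/1000-1$. For each $x\colon\ZZ/\kappa\ZZ\to\{1,\dots,q\}$, let $r_{L,x}$ be the positive word over $X$ whose letter in position $i$ is
\[
\big(\lfloor1000i/L\rfloor,\ L\bmod 2000,\ x(i\bmod\kappa)\big)\qquad(0\le i<L).
\]
We call these words, for all $L$ beyond a fixed large bound, the \emph{stock}.

\begin{lemma}\label{l:stock}
The stock is admissible. For any word $v$, at most $80q\,\omega_n\theta^{-3|v|}+8n$ cyclic permutations of stock words of level $n$ and of their inverses begin with $v$.
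\end{lemma}

\begin{proof}
The first coordinate divides $r_{L,x}$ into $1000$ segments, whose lengths differ from $L/1000$ by less than $1$. A cyclic subword of length at least $\lambda L$ contains a whole segment and a letter on each side of it. The length of this segment and the second coordinate determine $L$. The first coordinate then determines the position of the subword, and the third determines $x$. So the subword occurs only once in the stock. A positive word shares no letter with the inverse of a positive word, so the stock is admissible.

At level $n$ there are at most $8n$ choices of length, orientation and starting position. Given these, $v$ prescribes the letters in at least $|v|/2$ consecutive positions of $[0,L)$. It therefore allows at most $\max(q^{\kappa-|v|/2},1)$ functions $x$. Finally, $q^\kappa\le10q\,\omega_n/n$.
\end{proof}

Let $T$ be a finite set containing a copy of $X$, and put $C=80q+1$. A \emph{target} is a sequence of even integers $(\tau_n)_{n\ge N}$ with
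\[
3\omega_n\le\tau_n\le9\omega_n .
\]
An admissible set $R$ of words over $T$ is \emph{tuned up to level $n$} if its levels lie in $[N,n]$, it satisfies conditions (i) and (ii) of Proposition~\ref{p:estimate}, and $b_m(\langle T\mid R\rangle)=\tau_m$ for $N\le m\le n$. The empty set is tuned up to level $N-1$.

\begin{proposition}[Tuning]\label{p:tune}
Let $N$ be sufficiently large in terms of $T$ and $\theta$, and let $(\tau_n)_{n\ge N}$ be a target. Suppose that $n\ge N$ and that $R$ is tuned up to level $n-1$. Let $E$ be a set of words of level $n$, disjoint from the stock, with $|E^*|\le\theta^{n/2}$. Assume that the union of $R$, $E$ and the stock is admissible. Then one can add stock words of level $n$ to $R\cup E$ so that the result is tuned up to level $n$.
\end{proposition}

\begin{proof}
The integer $b=b_n(\langle T\mid R\rangle)$ is even, and $|b|\le\omega_n$ by Proposition~\ref{p:estimate}. By Lemma~\ref{l:first}, adding $E$ increases it by an even integer $e$ with $0\le e\le|E^*|\le\omega_n$. So $\tau_n-b-e$ is even and lies in $[\omega_n,10\omega_n]$. Since $2n-1$ and $n$ are coprime and $\omega_n\ge4n^2$, there are integers $\alpha,\beta\ge0$ with
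\[
\tau_n-b-e=2(2n-1)\alpha+2n\beta .
\]
Both are at most $10\omega_n/n$, so we can add $\alpha$ stock words of length $2n-1$ and $\beta$ of length $2n$. By Lemma~\ref{l:first}, the $n$th coefficient becomes $\tau_n$ and the earlier ones are unchanged.

The new relators, including those in $E$, give at most $2(\tau_n-b)\le20\omega_n$ words after taking inverses and cyclic permutations. This is (i). Condition (ii) follows from Lemma~\ref{l:stock}, because $8n+\theta^{n/2}\le\omega_n\theta^{-6\lambda n}$ for large $n$.
\end{proof}

Applying this repeatedly with $E=\varnothing$ gives a torsion-free group $B$, generated by $X$, with $b_n(B)=\tau_n$ for all $n\ge N$. For $n<N$, the coefficient $b_n(B)$ is that of the free group on $X$.

Targets are positive, since the first effect of a relator is always to increase $b_n$. A direct factor reverses the sign.

\begin{lemma}[Changing the sign]\label{l:sign}
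There is a finitely generated torsion-free group $P$, with solvable word problem, such that $b_n(P)/\omega_n\to-4$.
\end{lemma}

\begin{proof}
Let $B$ be the group just constructed for the target $\tau_n=2\lfloor2\omega_n\rfloor$. Let $P=B\times F$, where $F$ is free of rank $\theta+1$. We have
\[
1/f_F(t)=1+2(\theta+1)\sum_{j\ge1}(-t)^j,
\]
and this series takes the value $-1$ at $t=1/\theta$. For fixed $j$, the ratio $b_{n-j}(B)/\omega_n$ tends to $4\theta^{-j}$. Its absolute value is at most a constant times $(j+1)^2\theta^{-j}$, uniformly in $n\ge j$. The limit now follows from \eqref{e:products} by dominated convergence.

Each step of Proposition~\ref{p:tune} is effective if we always make the first available choice. So the relators of $B$ of any given length can be listed, and Dehn's algorithm solves the word problem.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:main}

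We describe a family of groups, each having a subgroup of index two with the same rational growth series. We then show that every generating set of the larger group distinguishes between members of the family.

Take $\theta=1000$ and $M=10^4$. Let $X_0,X_1$ be disjoint copies of $X$, each with its own stock, and let $D$ be free of rank $(M-1)|X|$. Put
\[
A=F\big(X_0\cup X_1\cup\{a,b\}\big)*D*P,\qquad \Phi=A*\langle s\rangle,
\]
where $s$ has infinite order. Write $g'=sgs^{-1}$ and $c=s^2$. The elements with even exponent sum in $s$ form the subgroup $\Phi_0=A*A'*\langle c\rangle$ of index two.

We choose generators of $\Phi_0$ that make the conjugates $x'$ into byways. Index a basis of $D*D'$ as $y_{x,i}$, where $x\in X_0\cup X_1$ and $1\le i<M$. Define $y_{x,M}$ by
\[
x'=y_{x,1}y_{x,2}\cdots y_{x,M}.
\]
Then $\Phi_0=F(T)*P*P'$, where $T=T_0\sqcup T_1$ and
\[
T_0=X_0\cup\{y_{x,i}\mid x\in X_0\}\cup\{a,b,a',b',c\},\qquad
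T_1=X_1\cup\{y_{x,i}\mid x\in X_1\}.
\]
Lengths and levels of words now refer to $T$. Thus $|r'|=M|r|$ for a stock word $r$.

A \emph{stretch} is a non-empty cyclic subword $v$ of a stock word $r$ over $X_0$, with $|v|<\lambda|r|$. For a stretch $v$ and an integer $J\ge1000$, the \emph{special word} $\rho=\rho(v,J)$ and its conjugate are
\[
\rho=\prod_{j=1}^J(vv'a)(vv'b)^j,\qquad
\rho'=\prod_{j=1}^J(v'cvc^{-1}a')(v'cvc^{-1}b')^j .
\]
Each consists of $J(J+3)/2$ \emph{blocks} of equal length, and each block ends with a \emph{separator} $a$, $b$, $a'$ or $b'$. A sequence of special words is \emph{spaced} if the stretch of each is longer than $\rho'$ for every earlier term $\rho$.

\begin{lemma}\label{l:admissible}
Let $W$ consist of the two stocks and a spaced sequence of special words. Then $W\cup W'$ is admissible.
\end{lemma}

\begin{proof}
The two stocks and their conjugates use four disjoint alphabets. A common subword of two conjugates $r'$ extends to one made of whole words $x'$. So these four families together are admissible, by Lemma~\ref{l:stock}.

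Let $v$ be a stretch and $r$ a stock word. A subword common to $v$ and the cyclic word $r$ has length less than $\lambda|r|$: either it is a piece of the stock, or $v$ was taken from $r$. Now a piece shared by $\rho$ or $\rho'$ with $r$ or $r'$ lies, up to inversion, in a single copy of $v$ or $v'$. It is therefore short enough for $r$ or $r'$, and it is shorter than a block.

A cyclic subword of $\rho$ that contains two letters $a$ determines its own position. So a subword that occurs twice in $\rho$ is shorter than $2J+2$ blocks, which is less than $\lambda|\rho|$. The same holds for $\rho'$. A piece shared by two of $\rho,\rho^{-1},\rho',\rho'^{-1}$ contains no separator. Finally, by the spacing, a piece coming from two different special words contains at most one separator. It is thus shorter than two blocks of either.
\end{proof}

By Lemma~\ref{l:sign}, the sequence $\tau_n=-2b_n(P)$, $n\ge N$, is a target if $N$ is large. A \emph{stage of height $n$} is a set $W$ of stock words and spaced special words, all of level at most $n$, such that the words of level at most $n$ in $W\cup W'$ are tuned up to level $n$.

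Let $W$ be a stage of height $n-1$. Let $E$ consist of the words of level $n$ in $W'$ and, if we wish, one new special word of level $n$ that respects the spacing. There are $O(n\theta^{n/M})$ stock words of length at most $2n/M$, and $E$ contains at most one special word or conjugate of one. Hence $|E^*|=O(n^2\theta^{n/M})$. We fix $N$ so large that $|E^*|\le\theta^{n/2}$ for $n\ge N$ and Proposition~\ref{p:tune} applies. It follows that \emph{$W$ extends to a stage of height $n$, using whichever of the two stocks we choose, with or without the new special word.}

A \emph{run} is the union of an infinite sequence of such extensions, starting from the empty stage of height $N-1$. For a stage or run $W$, let $G_W$ be the quotient of $\Phi$ by the normal closure of $W$. The image of $\Phi_0$ has index two in $G_W$, and it is
\begin{equation}\label{e:H}
H_W=\langle T\mid W\cup W'\rangle*P*P'.
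\end{equation}
If $W$ is a run, then \eqref{e:products} and Lemma~\ref{l:first} give
\begin{equation}\label{e:zero}
b_n(H_W)=\tau_n+2b_n(P)=0\qquad(n\ge N).
\end{equation}

\begin{lemma}[A relator made of highways]\label{l:highway}
Let $W$ be a stage, and let $S\subset\Phi$ be a finite set that generates $G_W$. There are two runs extending $W$ whose groups have different growth series with respect to $S$.
\end{lemma}

\begin{proof}
Extend $W$ to a run $W_\infty$ using only the stock over $X_1$. For large $n$, let $W_n$ be its stage of height $n-1$. For $n\le\infty$, write $\|\cdot\|_n$ for word length with respect to $S$ in $G_{W_n}$. For each element of $\Phi$, these lengths are non-increasing in $n$ and eventually equal to $\|\cdot\|_\infty$.

No relator over $T_0$ has been added, so
\[
H_{W_n}=K*Q_n,
\]
where $K$ is generated by $T_0$ and does not depend on $n$, and $Q_n$ is generated by $T_1$, $P$ and $P'$. The group $K$ has a finite admissible presentation, so it is hyperbolic.

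By the proof of Lemma~\ref{l:admissible}, no stretch contains a quarter of a relator of $K$. Stretches are therefore geodesic in $K$. Since $K$ is undistorted in $G_{W_\infty}$, the number
\[
\gamma=\liminf_{|v|\to\infty}\frac{\|v\|_\infty}{|v|}\qquad(v\text{ a stretch})
\]
is positive and finite. Our highway is a long stretch $v$ with $\|v\|_\infty\le2\gamma|v|$. We take it long enough to respect the spacing, and so long that $2|s|_S+|a|_S+|b|_S\le\gamma|v|$ in $G_W$.

Let $\rho=\rho(v,J)$ with $J$ large, and put $n=\lev(\rho)$. Then $\|v\|_n\le2\gamma|v|$. The conjugate $v'=svs^{-1}$ costs at most $2|s|_S$ more than $v$, so each block of $\rho$ has $S$-length at most $5\gamma|v|$. On the other hand, each block has more than $M|v|$ letters, so there are at most $2n/(M|v|)$ blocks. Thus
\begin{equation}\label{e:short}
\|\rho\|_n\le10\gamma n/M=\gamma n/1000 .
\end{equation}
By Lemma~\ref{l:admissible} and Greendlinger's lemma, $\rho$ is non-trivial in $K$, and hence in $G_{W_n}$.

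Extend $W_n$ to two runs $U$ and $V$, using only the stock over $X_0$ from level $n$ onwards. In $U$ we add no special word. In $V$ we add $\rho$ at level $n$.

\begin{claim}
If $J$ is large enough, then every non-trivial element $g$ of the kernel of $G_{W_n}\to G_U$ satisfies $\|g\|_n>\gamma n/500$.
\end{claim}

In proving this, all implied constants are independent of $J$. The element $g$ lies in $K*Q_n$, and $H_U=\bar K*Q_n$ for a quotient $\bar K$ of $K$. So some $K$-syllable $k$ of the free product normal form of $g$ is trivial in $\bar K$.

A word for $k$ that is geodesic in $K$ contains more than half of a relator of $\bar K$. This cannot be a relator of $K$. It is therefore a cyclic permutation of $r^{\pm1}$ or $r'^{\pm1}$, where $r$ is a stock word over $X_0$ of level at least $n$. So the geodesic has a subword $z\in\{u^{\pm1},u'^{\pm1}\}$, where $u$ is a stretch of length $\lfloor\lambda n\rfloor$. By the definition of $\gamma$,
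\begin{equation}\label{e:long}
\|z\|_n\ge\|u\|_\infty-O(1)\ge\gamma n/200-O(1).
\end{equation}

Suppose that $\|g\|_n\le\gamma n/500$, and take an $S$-geodesic from $1$ to $g$. Multiply each of its vertices outside $H_{W_n}$ on the right by $s^{-1}$. Consecutive vertices now differ by elements of a fixed finite subset of $\Phi_0$. Joining them gives a path $\pi$ of length $O(n)$ in the Cayley graph of $K*Q_n$, every vertex of which is within bounded $S$-distance of the $S$-geodesic.

The path $\pi$ passes through both ends of the syllable $k$. Between them, it can leave the corresponding coset of $K$ only along loops. Deleting these loops leaves a path of length $O(n)$ in that coset. In a hyperbolic graph, a geodesic lies in the $O(\log n)$-neighbourhood of any path of length $O(n)$ with the same endpoints \cite[III.H.1.6]{BH}. So both ends of $z$ are within $S$-distance $O(\log n)$ of the $S$-geodesic. Hence
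\[
\|z\|_n\le\gamma n/500+O(\log n).
\]
For large $J$ this contradicts \eqref{e:long}, and the claim is proved.

Consider the $S$-ball of radius $\lfloor\gamma n/1000\rfloor$ in $G_{W_n}$. It maps onto the balls of the same radius in $G_U$ and $G_V$. The first map is injective, by the claim. The second is not, since by \eqref{e:short} the ball contains both $1$ and $\rho$. So the two balls have different sizes.
\end{proof}

\subsection*{Proof of the Main Theorem}
Fix a finite set $S\subset\Phi$ and a radius $\ell$. The size of the $S$-ball of radius $\ell$ in the group of a run depends only on which of finitely many elements of $\Phi_0$ become trivial. By \eqref{e:H} and Lemma~\ref{l:first}, it is determined by any stage of the run whose height exceeds the lengths of those elements.

List the pairs $(S,\varphi)$, where $S\subset\Phi$ is finite and $\varphi\in\mathcal C$, so that each occurs infinitely often. We build a run by treating the pairs in turn. Suppose that we have reached the stage $W$ and the pair $(S,\varphi)$.

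If $S$ does not generate $G_W$, we extend $W$ by one level. If it does, then one of the two runs in Lemma~\ref{l:highway} has an $S$-growth series that differs from $\varphi$ in some coefficient. We pass to a stage of that run, higher than $W$, which is high enough to determine this coefficient.

Let $G$ be the group of the resulting run, and let $H$ be its subgroup \eqref{e:H} of index two. By \eqref{e:zero}, $1/f_H$ is a polynomial. This proves (1).

Every finite generating set of $G$ is the image of a finite set $S\subset\Phi$. Since $\Phi$ is finitely generated, $S$ generates $G_W$ for all sufficiently high stages $W$ of the run. Each pair $(S,\varphi)$ is treated at such a stage, so $f_{G,S}\ne\varphi$. This proves (2).

Every relator has exponent sum zero in $s$. So this exponent sum defines a homomorphism $G\to\ZZ$, whose kernel lies in the torsion-free group $H$. Hence $G$ is torsion-free.

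Finally, suppose that $\mathcal C$ is the set of rational series, listed effectively. We make the construction effective as follows. In Proposition~\ref{p:tune} we always make the first available choice. At the $m$th step we test only whether each generator of $\Phi$ equals in $G_W$ an $S$-word of length at most $m$. This is decidable, and it holds for all large $m$ if $S$ generates $G$.

The runs $U$ and $V$ of Lemma~\ref{l:highway} are computable from $W$, $v$ and $J$. By Dehn's algorithm and Lemma~\ref{l:sign}, so are the sizes of the $S$-balls in their groups. We can therefore search for $v$, $J$ and a radius at which these sizes differ, and the lemma guarantees that the search ends. Thus the relators of any given length in the final run can be listed. The word problem is then solvable in $H$, and hence in $G$.
\qed

\section{Prescribed growth series}\label{sec:real}

\begin{proof}[Proof of Theorem~\ref{t:real}]
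Choose an integer $\theta\ge1000$ greater than $\eta$, and let $P$ be as in Lemma~\ref{l:sign}. If $N$ is large, then $\tau_n=h_n-b_n(P)$, $n\ge N$, is a target for every sequence $(h_n)$ as in the statement. Proposition~\ref{p:tune} gives a torsion-free group $B$ with $b_n(B)=\tau_n$ for $n\ge N$. By \eqref{e:products}, $b_n(B*P)=h_n$ for $n\ge N$. The coefficients $b_n(B*P)$ with $n<N$ do not depend on $(h_n)$, and they define $p$.
\end{proof}

Part (2) of the following corollary should be compared with the continuum of growth rates in \cite{Erschler}, and part (3) with Parry's groups whose growth series are algebraic but not rational \cite{Parry}. A series is \emph{D-finite} if it satisfies a non-trivial linear differential equation with polynomial coefficients.

\begin{corollary}\leavevmode
\begin{enumerate}
\item Every finitely generated group is a free factor of a group with rational growth.
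\item The set of exponential growth rates of Cayley graphs contains an open interval.
\item There is a group with a growth series that is D-finite and transcendental.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Let $Q$ be finitely generated. Since $1/f_Q$ is analytic at $0$, there is $\eta$ with $2|b_n(Q)|\le\eta^n$ for $n\ge1$. Let $Y$ be the group given by Theorem~\ref{t:real} for $h_n=-2b_n(Q)$. Then $1/f_{Q*Q*Y}$ is a polynomial.

(2) Take $\eta=2$, and let $t_0\le1$ be the radius of convergence of the growth series $1/p$. Then $p$ is positive and decreasing on $[0,t_0)$, and $p(t_0)=0$ by Pringsheim's theorem. Choose $m\ge N$ with $2^m\ge4/t_0$.

For all $t_1\in(t_0/2,t_0)$ close enough to $t_0$, we have $p(t_1)<t_1^m$. The greedy expansion in base $1/t_1$ gives $p(t_1)/2=\sum_{n>m}d_nt_1^n$, with integers $0\le d_n\le1/t_1$. Put $h(t)=-2\sum_{n>m}d_nt^n$. By Theorem~\ref{t:real}, $1/(p+h)$ is a growth series. The function $p+h$ is positive on $[0,t_1)$ and tends to $0$ at $t_1$. By Pringsheim's theorem again, the growth rate is $1/t_1$.

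(3) Take $\eta=32$, and put $k(t)=2t^m\sum_{n\ge0}\binom{2n}{n}^2t^n$. This hypergeometric series is D-finite and transcendental, with radius of convergence $1/16$. For large $m\ge N$, the series $h=-pk/(1+k)$ is analytic and bounded by $1$ on the disc $|t|\le1/32$. Its coefficients are even integers, they vanish below degree $N$, and they satisfy $|h_n|\le32^n$ by Cauchy's estimate. So $1/(p+h)=(1+k)/p$ is a growth series.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Anick} D. J. Anick, \emph{On the homology of associative algebras}, Trans. Amer. Math. Soc. \textbf{296} (1986), 641--659.

\bibitem{Benson} M. Benson, \emph{Growth series of finite extensions of $\ZZ^n$ are rational}, Invent. Math. \textbf{73} (1983), 251--269.

\bibitem{Bodart} C. Bodart, \emph{Intermediate geodesic growth in virtually nilpotent groups}, arXiv:2306.10381.

\bibitem{BBES} M. R. Bridson, J. Burillo, M. Elder and Z. \v Suni\'c, \emph{On groups whose geodesic growth is polynomial}, Internat. J. Algebra Comput. \textbf{22} (2012); arXiv:1009.5051.

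\bibitem{BH} M. R. Bridson and A. Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem{Cannon} J. W. Cannon, \emph{The combinatorial structure of cocompact discrete hyperbolic groups}, Geom. Dedicata \textbf{16} (1984), 123--148.

\bibitem{DS} M. Duchin and M. Shapiro, \emph{The Heisenberg group is pan-rational}, Adv. Math. \textbf{346} (2019), 219--263.

\bibitem{Elder} M. Elder, \emph{Regular geodesic languages and the falsification by fellow traveler property}, Algebr. Geom. Topol. \textbf{5} (2005), 129--134.

\bibitem{Epstein} D. B. A. Epstein, J. W. Cannon, D. F. Holt, S. V. F. Levy, M. S. Paterson and W. P. Thurston, \emph{Word processing in groups}, Jones and Bartlett, 1992.

\bibitem{Erschler} A. Erschler, \emph{Growth rates of small cancellation groups}, in: Random walks and geometry, de Gruyter, 2004, 421--430.

\bibitem{GJ} I. P. Goulden and D. M. Jackson, \emph{An inversion theorem for cluster decompositions of sequences with distinguished subsequences}, J. London Math. Soc. (2) \textbf{20} (1979), 567--576.

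\bibitem{GH} R. Grigorchuk and P. de la Harpe, \emph{On problems related to growth, entropy, and spectrum in group theory}, J. Dynam. Control Systems \textbf{3} (1997), 51--89.

\bibitem{LS} R. C. Lyndon and P. E. Schupp, \emph{Combinatorial group theory}, Springer, 1977.

\bibitem{MW} J. P. McCammond and D. T. Wise, \emph{Fans and ladders in small cancellation theory}, Proc. London Math. Soc. (3) \textbf{84} (2002), 599--644.

\bibitem{NS} W. D. Neumann and M. Shapiro, \emph{Automatic structures, rational growth, and geometrically finite hyperbolic groups}, Invent. Math. \textbf{120} (1995), 259--287.

\bibitem{Parry} W. Parry, \emph{Growth series of some wreath products}, Trans. Amer. Math. Soc. \textbf{331} (1992), 751--759.

\bibitem{Putman} A. Putman, \emph{The rationality of Sol-manifolds}, J. Algebra \textbf{304} (2006), 190--215.

\bibitem{Stoll} M. Stoll, \emph{Rational and transcendental growth series for the higher Heisenberg groups}, Invent. Math. \textbf{126} (1996), 85--109.

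\bibitem{Strebel} R. Strebel, \emph{Small cancellation groups}, in: Sur les groupes hyperboliques d'apr\`es Mikhael Gromov, Progr. Math. \textbf{83}, Birkh\"auser, 1990.

\end{thebibliography}

\end{document}
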